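\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.3cm,right=3.3cm,top=3cm,bottom=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\kb}{\overline k}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\title[The Frey--Jarden problem for threefolds]{On the Frey--Jarden problem
and the quadratic twists of abelian threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}. Frey and Jarden asked in 1974 whether every nonzero
abelian variety over $\Q$ has infinite rank over the maximal abelian extension
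of $\Q$. The classical positive cases come from abelian covers of the line.
They include the Jacobians of dimension $1$ and $2$, but not the Jacobian of a
general curve of genus $3$.

We give a positive answer for every principally polarized abelian threefold over
$\Q$ with rational $2$-torsion. These threefolds are Zariski-dense in their
six-dimensional moduli space. Over any number field we obtain the same result
outside a subset of dimension at most $1$ of the moduli space. We also show that
for an arbitrary abelian threefold the answer becomes positive after a finite
extension of the ground field.

In each case we prove more precisely that infinitely many quadratic twists have
positive rank. The points come from the singular members of a net of conics
attached to a plane quartic.

\section{Introduction}

The subject of this paper is the growth of Mordell--Weil groups in abelian
extensions. We first describe the problem and what is known about it, and we
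prove a general criterion concerning quadratic twists. The results are stated in
\S\ref{SS.results}.

Throughout, $k$ is a number field, $\kb$ an algebraic closure, $k^{\ab}$ the
maximal abelian extension, and $G_k=\Gal(\kb/k)$. The rank of an abelian group
$M$ is $\dim_\Q M\otimes\Q$.

\subsection{\tt The Frey--Jarden problem}

A nonzero abelian variety $A/k$ has finite rank over each finite extension of
$k$ and infinite rank over $\kb$. Frey and Jarden \cite{FJ} proved that an
elliptic curve over $\Q$ already has infinite rank over $\Q^{\ab}$, and raised
the following question for $k=\Q$.

\medskip

\noindent{\bf Problem}. {\it Does $A(k^{\ab})$ have infinite rank for every
nonzero abelian variety $A/k$?}

\medskip

The answer is positive for Jacobians of double covers of $\PP^1$ (Imai
\cite{Im}, Top \cite{To}), of cyclic covers (Rosen and Wong \cite{RW}) and of
abelian covers (Petersen \cite{Pe}); see also Sairaiji and Yamauchi \cite{SY}.
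For such a cover, the fibres above rational points are defined over $k^{\ab}$,
and they supply the required points.

All curves of genus $2$ are double covers of the line. In genus $3$ the general
curve has no nontrivial automorphism. Moreover, Pirola \cite{Pi} proved that a
very general abelian threefold receives no nonconstant map from a hyperelliptic
curve of any genus. Dimension $3$ is therefore the first one in which there is a
geometric difficulty, and it is the case treated here.

\subsection{\tt Quadratic twists}

For a continuous character $\chi:G_k\to\{\pm1\}$ let $A^\chi$ be the
corresponding twist of $A$. Thus
\[
A^\chi(k)=\{P\in A(\kb):\ \sigma P=\chi(\sigma)P\ \text{ for all }\sigma\in G_k\}.
\]

\noindent{\tt Definition}. An abelian variety $A/k$ has {\it property} (T) if
$A^\chi(k)$ has positive rank for infinitely many $\chi$.

\medskip

The spaces $A^\chi(k)\otimes\Q$ are eigenspaces for distinct characters in
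$A(k^{\ab})\otimes\Q$. Hence (T) implies that $A(k^{\ab})$ has infinite rank. It
even implies infinite rank over the compositum of the quadratic extensions of
$k$. Property (T) is invariant under $k$-isogenies and under quadratic twists.

The next criterion is close to the arguments of the papers quoted above. Its
convenience is that nothing is required of the curve $Z$.

\begin{prop}\label{P.crit}
Let $A/k$ be an abelian variety and let $Z\subset A_{\kb}$ be a closed subset of
dimension at most $1$. Suppose that $Z(\kb)$ contains an infinite set $\Sigma$
such that $\sigma P\in\{P,-P\}$ for all $P\in\Sigma$ and $\sigma\in G_k$. Then
$A/k$ has property {\rm (T)}.
\end{prop}

\begin{proof}
Each $P\in\Sigma$ belongs to some $A^\chi(k)$, and has degree at most $2$ over
$k$. By Northcott's theorem, $A$ has only finitely many torsion points of degree
at most $2$.

Assume first that $A$ contains an elliptic curve $E$ defined over $k$, with
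equation $y^2=f(x)$. By Hilbert's irreducibility theorem, the values $f(x)$ with
$x\in k$ represent infinitely many classes in $k^*/k^{*2}$. All but finitely
many of the points $(x,\sqrt{f(x)})$ have infinite order. So (T) holds in this
case.

In general, suppose that (T) fails. The points of infinite order in $\Sigma$
then involve only finitely many characters, so $\Sigma\subset A(k')$ for some
number field $k'$. Choose an irreducible component $Z_0$ of $Z$ which contains
infinitely many points of $\Sigma$. By Faltings' theorem \cite{Fa}, $Z_0$ has
geometric genus at most $1$. It is therefore a translate of an elliptic curve
$E\subset A_{\kb}$.

For each $\sigma\in G_k$, the curve $\sigma(Z_0)$ has infinitely many points in
common with $Z_0$ or with $-Z_0$. It thus equals one of them, and
$\sigma(E)=E$. So $E$ is defined over $k$, and the first case gives a
contradiction.
\end{proof}

The proposition applies in particular to the Jacobian of a curve $C$ of positive
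genus with a map $C\to\PP^1$ of degree $2$ over $k$. If $\iota$ is the covering
involution, one takes for $\Sigma$ the classes $[p-\iota p]$ with $p$ above
$\PP^1(k)$.

\subsection{\tt The results}\label{SS.results}

Our first theorem has no genericity assumption and keeps the ground field fixed.

\begin{thm}\label{T.Q}
Let $A/\Q$ be a principally polarized abelian threefold with
$A[2]\subset A(\Q)$. Then infinitely many quadratic twists of $A$ have positive
rank. In particular, $A(\Q^{\ab})$ has infinite rank.
\end{thm}

There are many such threefolds. The blow-up of seven points of $\PP^2(\Q)$ in
general position is a double plane branched along a smooth quartic. The $28$
bitangents of this quartic are rational, so its Jacobian has rational
$2$-torsion (see \cite[Ch.~6]{Do}). These Jacobians are Zariski-dense in the
moduli space $\mathcal A_3$, which has dimension $6$.

Over other number fields we have to allow an exceptional set of codimension at
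least $5$. If one accepts an exceptional divisor, two rational bitangents are
enough.

\begin{thm}\label{T.k}
Let $k$ be a number field.

{\rm (i)} There is a closed subset $Y\subset\mathcal A_3$ of dimension at most
$1$, depending only on $[k:\Q]$, with the following property. Every principally
polarized abelian threefold $A/k$ with $A[2]\subset A(k)$ whose moduli point is
not in $Y$ has property {\rm (T)}.

{\rm (ii)} Consider the affine space of quadruples $(\ell_1,\ell_2,Q,R)$ of
ternary forms of degrees $1,1,2,2$. It has a nonempty Zariski-open subset $U$,
depending only on $[k:\Q]$, such that for every point of $U(k)$ the quartic
$\ell_1\ell_2Q=R^2$ is smooth and its Jacobian has property {\rm (T)} over $k$.
\end{thm}

After a finite extension there are no exceptions.

\begin{thm}\label{T.pot}
Let $A/k$ be any abelian threefold. There is a finite extension $K/k$ such that
$A$ has property {\rm (T)} over every number field $L\supset K$. In particular,
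$A(L^{\ab})$ has infinite rank. If $A$ is principally polarized over $k$, one
can take $[K:k]\le189$.
\end{thm}

The geometry in the proofs is classical. A point of order $2$ on the Jacobian of
a plane quartic determines a net of conics and six pairs of bitangents, a
configuration which goes back to Hesse and Steiner (see \cite[Ch.~6]{Do}). The
singular conics of the net form a plane cubic $\Gamma$, and $\Gamma$ maps to the
Kummer variety of the Jacobian. The existence of curves of genus one on Kummer
threefolds is also known: it follows from the description of a general abelian
threefold, up to isogeny, as the Prym variety of a bielliptic curve of genus $4$
(see \cite{BCV}, \cite{NR}).

We have not found the arithmetic consequences above in the literature. The main
step for Theorem \ref{T.Q} is to show that $\Gamma(\Q)$ is {\it always}
infinite. For this we construct $18$ rational points on an unramified double
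cover of $\Gamma$, two more than Mazur's theorem allows for a curve of rank zero.

\section{Limits of the method and remaining questions}

The theorems above do not solve the Frey--Jarden problem in full, even for
threefolds. Our construction needs a rational point of order $2$, so it says
nothing over $k$ itself when $G_k$ acts on $A[2]$ through the whole symplectic
group. The following intermediate question also remains open.

\medskip

\noindent{\bf Question}. {\it Can one take $Y=\emptyset$ in Theorem
\ref{T.k}{\rm (i)} for every number field?}

\medskip

The restriction to dimension $3$ is in the nature of the method. By \cite{Pi},
the Kummer variety of a very general abelian variety of dimension $g\ge3$
contains no curve of geometric genus less than $g-2$. For $g\ge4$ there is thus
no curve of genus at most one which could play the role of $\Gamma$ over the
whole moduli space.

\section{Proofs of the theorems}

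\subsection{Reduction to plane quartics}

We use three standard facts about a principally polarized abelian threefold $A/k$.

\begin{itemize}
\item Over $\kb$, it is either the Jacobian of a smooth curve of genus $3$, or a
nontrivial product of principally polarized abelian varieties (Oort and Ueno
\cite{OU}).
\item Its indecomposable principally polarized factors are uniquely determined
as abelian subvarieties of $A_{\kb}$ (\cite[\S3]{CG}). Hence $G_k$ permutes them.
\item If it is a Jacobian over $\kb$, there is a curve $C/k$ such that $A$ is
$k$-isomorphic to the Jacobian of $C$ or to a quadratic twist of it (Serre
\cite{Se}).
\end{itemize}

\begin{lem}\label{L.red}
Let $A/k$ be a principally polarized abelian threefold which over $\kb$ is not
the Jacobian of a smooth plane quartic. There is an extension $K/k$ of degree at
most $3$ such that $A$ has property {\rm (T)} over every number field containing
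$K$. If $A[2]\subset A(k)$, one can take $K=k$.
\end{lem}

\begin{proof}
Suppose that $A_{\kb}$ is a product. The number of its one-dimensional factors
is $1$ or $3$, so one of them, say $E$, is defined over an extension $K$ of
degree at most $3$. Proposition \ref{P.crit} applies with $Z=E$ over every
number field containing $K$. If $A[2]\subset A(k)$, then $\sigma(E)[2]=E[2]$ for
all $\sigma\in G_k$. Since distinct factors meet only in $0$, we get
$\sigma(E)=E$, and we may take $K=k$.

Otherwise we may assume that $A$ is the Jacobian of a geometrically
hyperelliptic curve $C/k$. This is a double cover of a conic, and the conic
becomes $\PP^1$ over an extension $K$ of degree at most $2$. We conclude by the
observation following Proposition \ref{P.crit}. Let $w_1,\ldots,w_8$ be the
Weierstrass points of $C$. The $28$ classes $[w_i-w_j]$ with $i<j$ are distinct
points of $A[2]$. If they are rational, then $G_k$ preserves every pair
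$\{w_i,w_j\}$ and hence fixes every $w_i$. The conic then has a $k$-point, and
we may take $K=k$.
\end{proof}

Since (T) is invariant under quadratic twists, it remains to study the Jacobian
$J$ of a smooth plane quartic $C:F=0$ over $k$. We write $K_C$ for the canonical
class of $C$, which is the class of a line section.

\subsection{Points on twists from a net of conics}

Suppose that
\begin{equation}\label{E.pres}
F=q(Q_1,Q_2,Q_3),
\end{equation}
where $q,Q_1,Q_2,Q_3$ are ternary quadratic forms over $k$.

The $Q_i$ have no common zero, since such a point would be singular on $C$. They
are linearly independent and $q$ is nondegenerate, since otherwise $F$ would be
a product of two quadratic forms over $\kb$. Therefore
\[
\varphi=(Q_1:Q_2:Q_3):\PP^2\longrightarrow\PP^2
\]
is a finite morphism, $B=\{q=0\}$ is a smooth conic, and $\varphi$ restricts to
a finite morphism $\varphi_C:C\to B$.

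Let $W$ be the span of the $Q_i$, and let $|W|$ be the projective plane
parametrizing the conics of this net. A point $a=(a_1:a_2:a_3)\in|W|$ gives a
conic $Q_a=\sum a_iQ_i$ in the source of $\varphi$ and a line
$L_a:\sum a_iX_i=0$ in the target, with $\varphi^*L_a=Q_a$. We consider two
curves in $|W|$, both defined over $k$:
\[
\Gamma=\{a:\ \det Q_a=0\},\qquad B^*=\{a:\ L_a\text{ is tangent to }B\}.
\]
The curve $B^*$ is a smooth conic. The net has no base point, so its general
member is smooth by Bertini's theorem. Thus $\Gamma$ is a cubic curve, possibly
singular or reducible.

If $\ell$ is a line contained in $Q_a$, then $\varphi$ maps $\ell$ onto $L_a$
with degree $2$. In particular,
\begin{equation}\label{E.inj}
\text{a line is contained in at most one conic of the net.}
\end{equation}
If in addition $a\in B^*$, then the restriction of $q$ to $L_a$ is a square over
$\kb$. So is the restriction of $F$ to $\ell$, which means that $\ell$ is a
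bitangent of $C$. By \eqref{E.inj}, it follows that
\begin{equation}\label{E.fin}
\Gamma\cap B^*\ \text{ is finite.}
\end{equation}

\begin{prop}\label{P.main}
If $\Gamma(k)$ is infinite, then $J/k$ has property {\rm (T)}.
\end{prop}

\begin{proof}
Let $a\in\Gamma(k)\setminus B^*$. By \eqref{E.fin} there are infinitely many
such points. Over $\kb$, the conic $Q_a$ is a sum $\ell+\ell'$ of two lines,
possibly equal, and $L_a$ meets $B$ in two distinct points $b_1,b_2$. We split
the divisors cut on $C$ by the two lines as
\[
\ell\cdot C=D_1+D_2,\qquad \ell'\cdot C=D_1'+D_2',
\]
where $D_i$ and $D_i'$ are the parts lying above $b_i$. The divisor of $F$ on
$\ell$ is the pullback of $b_1+b_2$ by the double cover $\ell\to L_a$, and
similarly for $\ell'$. So each of the four divisors has degree $2$. Put
\[
P_a=[D_1-D_2]=[2D_1-K_C]\in J(\kb).
\]
We check the hypotheses of Proposition \ref{P.crit} for these points.

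\smallskip

{\it The Galois action.} We have $(\ell+\ell')\cdot C=\varphi_C^*(b_1+b_2)$,
hence $D_i+D_i'=\varphi_C^*(b_i)$ for $i=1,2$. The points $b_1,b_2$ are linearly
equivalent on $B_{\kb}$, so
\[
[D_1'-D_2']=-P_a .
\]
An element $\sigma\in G_k$ preserves the sets $\{\ell,\ell'\}$ and
$\{b_1,b_2\}$. It therefore sends $D_1-D_2$ to $\pm(D_1-D_2)$ or to
$\pm(D_1'-D_2')$. In all cases $\sigma P_a=\pm P_a$.

\smallskip

{\it The points lie on a curve.} The lines contained in some conic of the net
form a closed subset $\Lambda$ of dimension $1$ of the dual plane. The morphism
from $\Sym^2C$ to the dual plane which sends a divisor to the line it spans is
finite. The preimage of $\Lambda$ thus has dimension $1$, and its image under
$D\mapsto[2D-K_C]$ contains all the $P_a$.

\smallskip

{\it There are infinitely many points.} The point $P_a$ determines the class of
$D_1$ up to an element of $J[2]$. As $C$ is not hyperelliptic, this class
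determines $D_1$. The divisor $D_1$ spans $\ell$, and $\ell$ determines $a$ by
\eqref{E.inj}. So $a\mapsto P_a$ has finite fibres.
\end{proof}

\begin{rem}
The twist is explicit. Suppose that $\ell,\ell'$ are defined over
$k(\sqrt{\varepsilon})$ and $b_1,b_2$ over $k(\sqrt{\delta})$, these being the
minimal fields of definition. Each of the two interchanges reverses the sign of
$P_a$, so $P_a$ is a rational point of the twist of $J$ by $\delta\varepsilon$.
\end{rem}

\subsection{Steiner complexes and the proof of Theorem \ref{T.pot}}

We recall some facts on theta characteristics (see \cite{Mu} and
\cite[Ch.~5, 6]{Do}). A bitangent cuts a divisor $2T$ on $C$. Sending it to the
class of $T$ identifies the $28$ bitangents with the odd theta characteristics.
For each nonzero $\eta\in J[2]$ there are exactly six unordered pairs of odd
theta characteristics with difference $\eta$. The corresponding six pairs of
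bitangents form the {\it Steiner complex} of $\eta$.

A theta characteristic $\theta$ is determined by the function
\[
J[2]\to\mathbb Z/2,\qquad \xi\mapsto h^0(\theta+\xi)+h^0(\theta).
\]
Consequently, if $J[2]\subset J(k)$, then every bitangent is defined over $k$.

The next lemma is classical over $\kb$. We give the proof in order to keep track
of the field of definition and of the degenerate cases.

\begin{lem}\label{L.steiner}
Let $\eta\in J(k)$ have order $2$. Then $F$ has an expression \eqref{E.pres}
over $k$ with the following properties. The six pairs of lines in the Steiner
complex of $\eta$ are conics of the net, and the corresponding points
$p_1,\ldots,p_6\in|W|$ make up $\Gamma\cap B^*$. They are smooth points of
$\Gamma$, and $\Gamma$ is reduced.
\end{lem}

\begin{proof}
We first work over $\kb$. Let $M$ be a line bundle of class $K_C+\eta$. By
Riemann--Roch, $h^0(M)=2$. A base point $p$ of $|M|$ would give
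$\eta=[p'-p]$ for some $p'\ne p$, hence $2p\sim2p'$. This is impossible on a
non-hyperelliptic curve, so $|M|$ has no base point.

Choose a basis $s,t$ of $H^0(M)$. Under the isomorphisms
\[
H^0(C,M^{2})\cong H^0(C,\mathcal O_C(2))\cong H^0(\PP^2,\mathcal O(2)),
\]
the sections $s^2,st,t^2$ correspond to quadratic forms $Q_1,Q_2,Q_3$. The
quartic form $Q_1Q_3-Q_2^2$ vanishes on $C$, so it equals $cF$ for a constant
$c$.

We claim that $c\ne0$. The forms $Q_1$ and $Q_3$ have no common zero on $C$, so
they are coprime. If $c=0$, then $Q_1$ is the square of a linear form. The
divisor of $s$ is then a line section, contrary to $\eta\neq0$.

The span of the $Q_i$ is generated by the conics which cut on $C$ the divisors
$2D$ with $D\in|K_C+\eta|$. It is therefore stable under $G_k$, and has a basis
defined over $k$. The form $F$ is a $\kb$-linear combination of the pairwise
products of this basis, hence also a $k$-linear combination. This gives
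\eqref{E.pres} over $k$.

The tangent lines of the conic $X_1X_3=X_2^2$ are
$\alpha^2X_1+2\alpha\beta X_2+\beta^2X_3=0$, and they correspond to the sections
$(\alpha s+\beta t)^2$. So $B^*$ consists precisely of the conics which cut a
divisor $2D$ with $D\in|M|$. Now take a pair of bitangents in the Steiner
complex, cutting $2T$ and $2T'$. Then $T+T'\sim 2T+\eta\sim K_C+\eta$. Hence the
union of the two lines is a singular conic belonging to $B^*$.

We have found six distinct points of $\Gamma\cap B^*$. By \eqref{E.fin} and
B\'ezout's theorem there are no others, and all six intersections are
transversal. In particular the $p_i$ are smooth points of $\Gamma$. Every
component of $\Gamma$ meets $B^*$, so $\Gamma$ is reduced.
\end{proof}

\begin{lem}\label{L.cubic}
Let $\Gamma$ be a reduced plane cubic over a number field $K$, and let
$p\in\Gamma(K)$ be a smooth point. If $\Gamma(K)$ is finite, then $\Gamma$ is
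smooth and $[3p-H]\in\Pic^0(\Gamma)$ is torsion, where $H$ is a line section.
\end{lem}

\begin{proof}
If $\Gamma$ is singular, all its geometric components have genus $0$. The unique
component through $p$ is defined over $K$ and has a smooth $K$-point, so it has
infinitely many. If $\Gamma$ is smooth, the point $p$ identifies it with its
Jacobian, of which $[3p-H]$ is a $K$-point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.pot}]
Over a finite extension, $A$ is isogenous to a principally polarized variety. So
it suffices to treat the principally polarized case. By Lemma \ref{L.red} we may
assume that $A=J$ is the Jacobian of a smooth plane quartic over $k$.

There are $63$ points of order $2$ on $J$, so one of them is defined over a
field $k_1$ with $[k_1:k]\le63$. Lemma \ref{L.steiner} gives a reduced cubic
$\Gamma$ over $k_1$. By intersecting it with lines defined over $k_1$, we obtain
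infinitely many smooth points $p\in\Gamma$ of degree at most $3$ over $k_1$.

If $\Gamma$ is singular, take any of them. If $\Gamma$ is smooth, the map
$p\mapsto[3p-H]$ to the Jacobian of $\Gamma$ is finite and defined over $k_1$.
By Northcott's theorem we can then choose $p$ so that $[3p-H]$ is not torsion.
In both cases put $K=k_1(p)$. We have $[K:k]\le189$, and $\Gamma(K)$ is infinite
by Lemma \ref{L.cubic}. Proposition \ref{P.main} now applies over every number
field $L\supset K$.
\end{proof}

\subsection{Eighteen rational points and the proof of Theorem \ref{T.Q}}

\begin{prop}\label{P.18}
In the situation of Lemma \ref{L.steiner}, suppose that $\Gamma$ is smooth and
that the twelve bitangents of the Steiner complex are defined over $k$. Then
$\Gamma$ has an unramified double cover $\widetilde\Gamma$ over $k$ which is a
geometrically connected curve of genus one with at least $18$ rational points.
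\end{prop}

\begin{proof}
A conic of rank $1$ in the net would be a singular point of $\Gamma$. Hence for
every $a\in\Gamma$ the conic $Q_a$ consists of two distinct lines, and
\[
\widetilde\Gamma=\{(a,\ell):\ a\in\Gamma,\ \ell\subset Q_a\}
\longrightarrow\Gamma
\]
is an unramified double cover defined over $k$. By \eqref{E.inj}, the map
$(a,\ell)\mapsto\ell$ to the dual plane is injective. If $\widetilde\Gamma$ were
geometrically disconnected, its image would consist of two disjoint plane
curves, which is absurd. So $\widetilde\Gamma$ is a geometrically connected
smooth curve of genus one.

Let $\Gamma^+\subset\Gamma(k)$ be the set of points $a$ such that both lines of
$Q_a$ are defined over $k$. Each of them has two preimages in
$\widetilde\Gamma(k)$, so we have to find nine points in $\Gamma^+$. By
assumption $\Gamma^+$ contains $S=\{p_1,\ldots,p_6\}$. No three points of $S$
are collinear, because they lie on the smooth conic $B^*$.

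The set $S$ thus has $15$ distinct chords. Six lines are tangent to $\Gamma$ at
the points of $S$, so at least $9$ chords $p_ip_j$ are tangent to $\Gamma$
neither at $p_i$ nor at $p_j$. Each of these chords meets $\Gamma$ in a third
point $r_{ij}\in\Gamma(k)$, different from $p_i$ and $p_j$, and hence not in
$S$.

We claim that $r_{ij}\in\Gamma^+$. The chord is a pencil of conics whose
discriminant has three distinct roots. Such a pencil has four distinct base
points, no three of them collinear, and its singular members are the three pairs
of lines through these points. The base points are the intersections of a line
of $Q_{p_i}$ with a line of $Q_{p_j}$, so each is defined over $k$. Each line of
the third singular member joins two base points, and is therefore defined over
$k$ as well. This proves the claim.

Finally, two distinct chords through a point outside $S$ cannot have a point of
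$S$ in common. So at most $3$ chords pass through such a point, and the $9$
chords give at least $3$ distinct points $r_{ij}$. Together with $S$, these are
nine points of $\Gamma^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.Q}]
A quadratic twist changes neither property (T) nor the Galois module $A[2]$. By
Lemma \ref{L.red} we may thus assume that $A=J$ is the Jacobian of a smooth
plane quartic over $\Q$. All its bitangents are rational. Choose any point
$\eta$ of order $2$, and let $\Gamma$ be given by Lemma \ref{L.steiner}. By
Proposition \ref{P.main} it suffices to show that $\Gamma(\Q)$ is infinite.

Suppose that it is finite. Since $p_1$ is a smooth rational point, $\Gamma$ is
smooth by Lemma \ref{L.cubic}. By Proposition \ref{P.18}, $\widetilde\Gamma$ is
then an elliptic curve over $\Q$ whose group of rational points is finite of
order at least $18$. But by Mazur's theorem \cite{Ma}, an elliptic curve over
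$\Q$ has at most $16$ rational torsion points. This contradiction completes the
proof.
\end{proof}

\begin{rem}
(i) For a plane quartic, the proof uses only the twelve bitangents of one
Steiner complex. The other sixteen need not be rational.

(ii) The same proof works over every number field over which no elliptic curve
has a finite Mordell--Weil group of even order at least $18$.
\end{rem}

\subsection{Other number fields and the proof of Theorem \ref{T.k}}

By Merel's theorem \cite{Me}, there is an integer $N\ge1$, depending only on
$[k:\Q]$, which annihilates the $k$-rational torsion of every elliptic curve
over $k$.

\begin{proof}[Proof of {\rm (i)}]
Consider over $\kb$ the following data:
\begin{itemize}
\item a net of conics $W$ whose discriminant cubic $\Gamma$ is smooth;
\item six distinct points $p_1,\ldots,p_6\in\Gamma$, lying on a smooth conic
$B^*\subset|W|$, such that $N[3p_i-H]=0$ for all $i$.
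\end{itemize}
The nets form a Grassmannian of dimension $9$. For a given net there are only
finitely many choices of the $p_i$. So these data are parametrized by a variety
of dimension at most $9$.

The six points determine $B^*$, and the pair $(W,B^*)$ determines a quartic
curve by \eqref{E.pres}. The smooth quartics which arise in this way form a
constructible set of dimension at most $9$, stable under $\mathrm{PGL}_3$. Every
orbit of a smooth quartic has dimension $8$. Hence the Jacobians of these
quartics form a constructible subset of $\mathcal A_3$ of dimension at most $1$.
Let $Y$ be its closure. It depends only on $N$.

Now let $A/k$ be principally polarized with $A[2]\subset A(k)$, and suppose that
(T) fails. As before, we may assume that $A$ is the Jacobian of a smooth quartic
with rational bitangents. Apply Lemma \ref{L.steiner}. The points $p_i$ are
rational, and $\Gamma(k)$ is finite by Proposition \ref{P.main}. By Lemma
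\ref{L.cubic}, $\Gamma$ is smooth and $N[3p_i-H]=0$ for all $i$. So the moduli
point of $A$ lies in $Y$.
\end{proof}

\begin{proof}[Proof of {\rm (ii)}]
To a quadruple $(\ell_1,\ell_2,Q,R)$ we attach the cubic
\[
\Gamma:\ \det(a_1\ell_1\ell_2+a_2R+a_3Q)=0
\]
and its point $p=(1:0:0)$. Let $U_1$ be the set of quadruples for which the
quartic $\ell_1\ell_2Q=R^2$ is smooth. Let $U_2$ be the set of those for which
$\Gamma$ is a smooth cubic and $N[3p-H]\neq0$. Both sets are open and defined
over $\Q$.

The set $U_1$ is nonempty. Indeed, every smooth quartic over $\kb$ has this
shape: in the proof of Lemma \ref{L.steiner}, choose $s$ so that $Q_1$ is a pair
of bitangents.

For $U_2$, consider the net of conics with matrix
\[
\begin{pmatrix}-a_1&a_3&a_2\\ a_3&-a_2&a_1\\ a_2&a_1&-a_3\end{pmatrix}.
\]
Its discriminant $a_1^3+a_2^3+a_3^3+a_1a_2a_3$ defines a smooth cubic. Choose a
$\kb$-point $p$ on this cubic with $N[3p-H]\ne0$. Write the corresponding conic
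as $\ell_1\ell_2$, and complete it to a basis $\ell_1\ell_2,R,Q$ of the net.
This gives a point of $U_2$.

So $U=U_1\cap U_2$ is nonempty. For a point of $U(k)$, the form
$F=\ell_1\ell_2Q-R^2$ has the shape \eqref{E.pres} over $k$. The class $[3p-H]$
is $k$-rational and is not annihilated by $N$, so it has infinite order. By
Lemma \ref{L.cubic} the set $\Gamma(k)$ is infinite, and Proposition
\ref{P.main} gives property (T).
\end{proof}

\end{document}
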